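\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gs}{\mathfrak s}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Optimal regularity in the perturbation parameter for quasi-periodically forced strongly dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corsi, Feola and Gentile proved that, under a mild Diophantine condition, the equation $\e\ddot x+\dot x+\e g(x)=\e f(\om t)$ has a quasi-periodic solution which is $C^\infty$ in $\e$ and lies within $O(\e)$ of a given zero, of odd order $n$, of $g-\av f$. We give necessary and sufficient conditions for these two properties, and we replace $C^\infty$ with the optimal Denjoy--Carleman class. If $\om$ has Diophantine exponent $\tau$, the perturbation series has Gevrey order at most $\max\{1,\tau/n\}$, with equality for generic $f$. The solution is holomorphic in $2n$ sectors of any opening less than $\pi/n$. It is Borel summable in the periodic case, but generically not if $n\ge3$ and there are two or more frequencies. Finally, the series diverges, with Gevrey order at least $1$, for every nonlinear polynomial $g$, every non-constant trigonometric polynomial $f$ and every $\om$.
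\end{abstract}

\section{Introduction}

This paper deals with the forced oscillator
\begin{equation}\label{ode}
\e\ddot x+\dot x+\e\,g(x)=\e\,f(\om t),
\end{equation}
where $g:\mathbb R\to\mathbb R$ and $f:\mathbb T^d\to\mathbb R$ are real analytic, the components of $\om\in\mathbb R^d$ are rationally independent, and the damping coefficient $1/\e$ is large. A \emph{response solution} is a quasi-periodic solution with frequency vector $\om$. We want to determine how regular such a solution is at $\e=0$.

Write $D=\om\cdot\partial_\psi$, let $\av\cdot$ be the average on $\mathbb T^d$, and set $|\nu|=|\nu_1|+\dots+|\nu_d|$. For $\rho\ge0$ let $\A_\rho$ be the Banach algebra of functions $u=\sum_\nu u_\nu\ee^{\ii\nu\cdot\psi}$ with
\[
\|u\|_\rho:=\sum_{\nu\in\mathbb Z^d}|u_\nu|\,\ee^{\rho|\nu|}<\infty .
\]
Two conditions will appear. The first is needed only in Theorems \ref{T2} and \ref{T3}.

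\begin{hyp}\label{H1}
One has $|\nu|^{-1}\log|\om\cdot\nu|\to0$ as $|\nu|\to\infty$.
\end{hyp}

\begin{hyp}\label{H2}
The function $f$ is not constant, and $g-\av f$ has a real zero $c_0$ of odd order $n$.
\end{hyp}

The substitution $x=c_0+\e y(\om t)$ turns \eqref{ode} into
\begin{equation}\label{eqy}
\e D^2y+Dy+\e^nG(y,\e)=f-\av f,\qquad
G(y,\e):=\frac{g(c_0+\e y)-\av f}{\e^n}=ay^n+O(\e),
\end{equation}
with $a\ne0$. Let $h$ be the zero-average Fourier series with $h_\nu=f_\nu/(\ii\om\cdot\nu)$ for $\nu\neq0$. If $h\in\A_\rho$, the polynomial $\av{(h+\zeta)^n}$ is strictly increasing in $\zeta\in\mathbb R$, so it has exactly one real root $\zeta$. Set
\[
y_0:=h+\zeta,\qquad A:=na\,y_0^{n-1},\qquad b:=\av A\ne0 .
\]
The \emph{perturbation series} $\sum\e^ky_k$ is the formal solution of \eqref{eqy} that starts with $y_0$. Let $G_k$ be the coefficient of $\e^k$ in $G(\sum\e^jy_j,\e)$, with $G_k=0$ for $k<0$. Then the series is defined by
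\begin{equation}\label{rec}
Dy_k+D^2y_{k-1}+G_{k-n}=0,\qquad \av{G_k}=0,\qquad k\ge1 .
\end{equation}
The first equation fixes the non-zero modes of $y_k$. The second fixes its average, because $G_k-Ay_k$ depends only on $y_0,\dots,y_{k-1}$. We say that the series \emph{exists in $\A_\rho$} if every step produces an element of $\A_\rho$. This happens for some $\rho>0$ under Hypothesis \ref{H1}, since $D^{-1}$ then costs an arbitrarily small loss in $\rho$. It happens for every $\om$ if $f$ is a trigonometric polynomial, and then $\deg y_k\le(k+1)\deg f$.

Response solutions were constructed for Diophantine and Bryuno vectors in \cite{GBD1,GBD2} when $n=1$, and in \cite{G1,G2} for all odd $n$. The condition on $\om$ was weakened in \cite{CCL1} for $n=1$. Corsi, Feola and Gentile \cite[Theorems 1 and 4]{CFG2} then obtained, for all odd $n$, a solution $c_0+O(\e)$ which is analytic in $\psi$ and $C^\infty$ in $\e$. They state Hypothesis \ref{H1} only for the modes with $f_\nu\neq0$; on this point see Remark \ref{support}. Later work concerns arbitrary $\om$ and gives only continuity at $\e=0$: see \cite{GV1,WL} for $n=1$, and \cite{GV2} for $n\ge3$, $d=2$ and $\e$ in a set with holes.

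Our first result gives the exact conditions for the conclusions of \cite{CFG2}. For $0<\delta<1$, the set
\[
S(\delta,r):=\{\e\in\mathbb C:\ 0<|\e|<r,\ |\Re\e^n|>\delta|\e|^n\}
\]
consists of $2n$ sectors whose opening tends to $\pi/n$ as $\delta\to0$. Two of them are bisected by the real axis.

\begin{theorem}\label{T1}
Assume Hypothesis \ref{H2} and let $\rho>0$.
\begin{enumerate}
\item If $h\in\A_\rho$, then for every $\delta$ there are $r>0$ and a holomorphic solution $y:S(\delta,r)\to\A_\rho$ of \eqref{eqy}, real for real $\e$, which tends to $y_0$ as $\e\to0$. Conversely, if \eqref{eqy} has solutions bounded in $\A_\rho$ along some sequence $\e\to0$, then $h\in\A_\rho$.
\item Let $h\in\A_\rho$ and put $y(0)=y_0$. Then $y:(-r,r)\to\A_\rho$ is $C^\infty$ if and only if the perturbation series exists in $\A_\rho$. In that case it is the Taylor series of $y$.
\end{enumerate}
\end{theorem}

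This confirms, in a precise form, the principle suggested in \cite[Section 4]{CFG2}. The existence part is an averaging argument in the spirit of Bogoliubov (see \cite{H}).

The next two theorems are the main results. Define
\[
m(\nu):=\max\big\{|\om\cdot\nu|,\ |\om\cdot\nu|^{-1/n}\big\},\qquad
M_k(\sigma):=\sup_{\nu\ne0}\ \ee^{-\sigma|\nu|}\,m(\nu)^k .
\]
Under Hypothesis \ref{H1} the supremum is attained for every $\sigma>0$.

\begin{theorem}\label{T2}
Assume Hypotheses \ref{H1} and \ref{H2}, with $h\in\A_\rho$. Let $\rho'\ge0$, $\sigma>0$ and $\rho'+\sigma<\rho$. For every $\delta$ there are $C,r>0$ such that
\begin{equation}\label{DC}
\|\partial_\e^ky(\e)\|_{\rho'}\le C^{k+1}\,k!\,M_k(\sigma),\qquad k\ge0,\quad\e\in S(\delta,r).
\end{equation}
In particular, if $\inf_{\nu\ne0}|\nu|^{\tau}|\om\cdot\nu|>0$, then $y$ belongs to the Gevrey class $1+\max\{1,\tau/n\}$ in $\e$. If $d=1$, then $y$ is the Borel sum of the perturbation series.
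\end{theorem}

Thus degeneracy weakens the effect of the small divisors. Factorial bounds for $n=1$ go back to \cite{GBD1}, and Gevrey upper bounds for Lindstedt series of weakly dissipative maps are proved in \cite{BL}.

To discuss optimality, introduce the Gevrey order of the series and the Diophantine exponent of $\om$:
\[
\gs:=\limsup_{k\to\infty}\frac{\log\|y_k\|_0}{k\log k},\qquad
\tau(\om):=\limsup_{|\nu|\to\infty}\frac{-\log|\om\cdot\nu|}{\log|\nu|}.
\]
Fix $g$, $c_0$, $\om$ and $\rho>0$. Parametrise the forcing as $f=g(c_0)+Dh$, with $h$ in the set $\mathcal H$ of non-zero real functions in $\A_\rho$ with zero average. ``Generic'' means belonging to a residual subset of $\mathcal H$.

\begin{theorem}\label{T3}
Assume Hypotheses \ref{H1} and \ref{H2}.
\begin{enumerate}
\item Let $\sigma>\rho$, and let $Q_k>0$ be non-decreasing with $\liminf Q_k/M_k(\sigma)^{1/k}=0$. Then $\limsup\|y_k\|_0^{1/k}/Q_k=\infty$ for generic $h$. Consequently, for generic $h$,
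\[
\gs=\max\{1,\tau(\om)/n\}\in[1,\infty].
\]
\item Let $n\ge3$ and $d\ge2$. For generic $h$, there is no open sector with vertex $0$ around the direction $\arg\e=\pi/2n$ on which \eqref{eqy} has a holomorphic solution with $\|y-y_0\|_{\rho'}=O(\e)$ for some $\rho'>0$. In particular $y$ is not the Borel sum of its Taylor series in any such $\A_{\rho'}$.
\end{enumerate}
\end{theorem}

Part 2 contrasts with the case $n=1$, where Borel summability holds for $d=2$ and $\om$ of constant type \cite{GBD2}; see also \cite{CFG1}.

A generic statement says nothing about a given equation, such as the varactor equation, where $g(x)=x^2$ and $f$ is a constant plus a sine. In \cite{GBD1} strong evidence is given that the series diverges when $g(x)=x^2$. We prove divergence for all polynomial data.

\begin{theorem}\label{T4}
Assume Hypothesis \ref{H2}, with $f$ a trigonometric polynomial and $g$ a polynomial of degree $p\ge2$. Then $\gs\ge1$ for every $\om$, so that the perturbation series diverges.
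\end{theorem}

With Theorem \ref{T2} this gives $\gs=1$ for all such $f,g$ whenever $\tau(\om)\le n$. That covers the periodic case, and almost every $\om$ if $d\le n+1$. The restriction $p\ge2$ is necessary: for affine $g$ the solution is rational in $\e$.

Throughout, $C$ and $c$ denote positive constants which may change from line to line.

\section{Proof of Theorem \ref{T1}}

Let $h\in\A_\rho$ and write $\eta=\e^n$. The operator $\Lambda:=\e D^2+D+b\eta$ multiplies the mode $\nu$ by $\lambda(\om\cdot\nu)$, where
\[
\lambda(s):=\ii s(1+\ii\e s)+b\eta .
\]

\begin{lemma}\label{symbol}
For every $\delta$ there are $\kappa,r>0$ such that $|\lambda(s)|\ge\kappa(|s|+|\e|s^2+|\eta|)$ for all $s\in\mathbb R$ and $\e\in S(\delta,r)$.
\end{lemma}

\begin{proof}
Since $n$ is odd, $|\cos n\theta|\le n|\cos\theta|$, and so $|\Re\e|\ge\delta|\e|/n$. If $|\Re z|\ge\delta'|z|$, then $|z+\ii s|\ge\delta'\max\{|z|,|s|\}$. Taking $z=b\eta$ and $z=1/\e$ we get, with $c=\delta/2n$,
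\[
|\ii s+b\eta|\ge c(|s|+|b\eta|),\qquad |1+\ii\e s|\ge c(1+|\e s|).
\]
If $|\e s|\le c/2$, the first inequality gives the claim. Otherwise the second does, because $|s|\ge c/(2r)$ is then much larger than $|\eta|$.
\end{proof}

For $1\le K\le\infty$ let $\Pi_K$ be the projection on the modes $|\nu|\le K$. Given $\kappa>0$, call a pair $(\e,K)$ with $\e\neq0$ \emph{admissible} if
\[
|\lambda(\om\cdot\nu)|\ge\kappa\big(\min\{1,|\om\cdot\nu|\}+|\eta|\big)\qquad\text{for all }|\nu|\le K .
\]
For such a pair set
\[
R:=\eta\Lambda^{-1}\Pi_K,\qquad
\Phi_K(w):=w+R\big[G(y_0+w,\e)-bw\big],\qquad
v_K:=-\e\Lambda^{-1}\Pi_KD^2h .
\]
Then $y=y_0+w$ solves \eqref{eqy} if and only if $\Phi_\infty(w)=v_\infty$.

\begin{lemma}\label{stab}
Given $\kappa$, there are $r,r_1,C_1>0$ such that the following holds for all admissible $(\e,K)$ with $|\e|<r$ and all $\rho'\in[0,\rho]$. On the ball $\|w\|_{\rho'}\le r_1$ one has
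\begin{equation}\label{inj}
\|w-w'\|_{\rho'}\le C_1\|\Phi_K(w)-\Phi_K(w')\|_{\rho'},
\end{equation}
and $\Phi_K(w)=v$ has a solution in this ball whenever $\|v-\Phi_K(0)\|_{\rho'}\le r_1/C_1$. Moreover $\|\Phi_K(0)\|_\rho\to0$ as $\e\to0$, uniformly in $K$.
\end{lemma}

\begin{proof}
One has $\|R\|\le1/\kappa$ on $\A_{\rho'}$. Let $B$ be multiplication by the zero-average function $A-b$. For any $\nu$ and $\mu$, one of $|\om\cdot\nu|$ and $|\om\cdot(\nu+\mu)|$ is at least $|\om\cdot\mu|/2$. Hence
\[
\|RBR\|\le\frac1{\kappa^2}\sum_{\mu\ne0}|A_\mu|\,\ee^{\rho|\mu|}\,
\frac{|\eta|}{\min\{1,|\om\cdot\mu|/2\}+|\eta|},
\]
which tends to $0$ with $\e$ by dominated convergence. So $T:=1+RB$ has the uniformly bounded inverse $(1-RB)(1-(RB)^2)^{-1}$. Now
\[
\Phi_K'(w)-T=R\big[\partial_yG(y_0+w,\e)-A\big]=O(\|w\|_{\rho'}+|\e|).
\]
If $r$ and $r_1$ are small, the map $w\mapsto w-T^{-1}(\Phi_K(w)-v)$ therefore has Lipschitz constant at most $1/2$ on the ball. This proves the first two assertions. Finally, $\Phi_K(0)=R(ay_0^n)+O(\e)$ and $\av{y_0^n}=0$, so dominated convergence gives the last one.
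\end{proof}

\begin{rmk}
The shift by $b\e^n$ is taken from \cite{CFG2}. The estimate of $RBR$ is an operator version of the observation made there that two consecutive divisors cannot both be small.
\end{rmk}

By Lemma \ref{symbol}, $(\e,\infty)$ is admissible for $\e\in S(\delta,r)$. Also $|(v_\infty)_\nu|\le\kappa^{-1}|h_\nu|\min\{1,|\e\,\om\cdot\nu|\}$, so $\|v_\infty\|_\rho\to0$. After reducing $r$, Lemma \ref{stab} gives a locally unique solution $w_\infty(\e)$, which tends to $0$ in $\A_\rho$. It is a uniform limit of holomorphic iterates, and by uniqueness it is real for real $\e$.

Conversely, suppose that solutions $y$ stay bounded in $\A_\rho$ along a sequence $\e\to0$. By \eqref{eqy} their Fourier coefficient of index $\nu\ne0$ tends to $h_\nu$, and Fatou's lemma gives $h\in\A_\rho$. This proves part 1.

Suppose now that the series exists in $\A_\rho$, and let $Y=\sum_{j\le k}\e^jy_j$ with $k\ge n$. By \eqref{rec},
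\begin{equation}\label{resid}
\e D^2Y+DY+\eta G(Y,\e)-Dh=\e D^2(\e^ky_k)+\eta\Big(G(Y,\e)-\sum_{j\le k-n}\e^jG_j\Big).
\end{equation}
Applying $\Lambda^{-1}$ to the left side gives $\Phi_\infty(Y-y_0)-v_\infty$. Lemma \ref{symbol} and \eqref{inj} then yield $\|y-Y\|_\rho=O(|\e|^{k+1-n})$ on $S(\delta,r)$. As $k$ is arbitrary, $y$ is asymptotic to the series there. By Cauchy's estimates the expansion can be differentiated along the real axis, so $y$ is $C^\infty$. Conversely, if $y$ is $C^\infty$, its Taylor coefficients lie in $\A_\rho$ and satisfy \eqref{rec}. This proves part 2. \qed

\begin{rmk}\label{support}
Imposing Hypothesis \ref{H1} only where $f_\nu\neq0$ makes $h$ analytic, so part 1 applies. It does not suffice for part 2. Take $g(x)=x^n$ with $n\ge3$, and $\om=(1,\sum_j2^{-l_j})$ with $l_1=1$ and $l_{j+1}=8^{l_j}$. The partial sums provide vectors $\nu^j=(-p_j,2^{l_j})$, with $p_j$ odd, such that $0<\om\cdot\nu^j\le\ee^{-|\nu^j|^2}$ for $j\ge j_0$. Let $f=Dh$, where
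\[
h=2\cos\psi_1+2\sum_{j\ge j_0}\ee^{-|\nu^j|}\cos\big(\nu^j\cdot\psi-(n-1)\psi_1\big).
\]
Then $|\om\cdot\nu|\ge1$ whenever $f_\nu\ne0$. As $h$ changes sign under $\psi_1\mapsto\psi_1+\pi$, one has $y_0=h$. The coefficient of index $\nu^j$ of $G_0=h^n$ is at least $\ee^{-|\nu^j|}$, so \eqref{rec} with $k=n$ cannot hold with $y_{n-1},y_n\in\A_0$. Hence $y$ is not smooth at $\e=0$. The smoothness statement of \cite{CFG2} should thus be read under Hypothesis \ref{H1} for all modes, which is the form used in Appendix B of that paper, or for trigonometric polynomials.
\end{rmk}

\section{Proof of Theorem \ref{T2}}

We write $y$ as a rapidly convergent sum of functions which are holomorphic at $\e=0$. Decreasing $\rho$ slightly, we may assume $D^2h\in\A_\rho$. Then $\|v_K\|_\rho=O(\e)$ uniformly over admissible pairs. So, for all admissible $(\e,K)$ with $|\e|<r$, Lemma \ref{stab} gives a solution $w_K=\Pi_Kw_K$ of $\Phi_K(w_K)=v_K$ with $\|w_K\|_\rho\le r_1$.

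Let $m_K:=\max\{m(\nu):0<|\nu|\le K\}\ge1$. If $|\e|<c/m_K$, with $c$ small and independent of $K$, then $|\e s|\le1/4$ and $|b\eta|\le|s|/4$ for all $s=\om\cdot\nu$ with $0<|\nu|\le K$. For these modes $|\lambda(s)|\ge|s|/4+|b\eta|$, while $\lambda(0)=b\eta$. Therefore, with $\kappa$ independent of $K$, the pair $(\e,K)$ is admissible for all non-zero $\e$ in
\[
\Omega_K:=S(\delta/2,r)\cup\{|\e|<c/m_K\}.
\]
The function $w_K$ is holomorphic on $\Omega_K$, since the singularity at $0$ is removable.

Let $K<K'\le\infty$. Applying $\Pi_K$ to the equation for $w_{K'}$ gives $\Phi_K(w_{K'})-v_K=(1-\Pi_K)w_{K'}$. By \eqref{inj},
\[
\|w_{K'}-w_K\|_{\rho'}\le C_1r_1\ee^{-(\rho-\rho')K}.
\]
With $\Delta_1:=w_1$ and $\Delta_K:=w_K-w_{K-1}$ for $K\ge2$, we obtain
\begin{equation}\label{sum}
y=y_0+\sum_{K\ge1}\Delta_K,\qquad \sup_{\Omega_K}\|\Delta_K\|_{\rho'}\le C\ee^{-(\rho-\rho')K}.
\end{equation}
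Each point of $S(\delta,r/2)$ is the centre of a disc of radius $c'/m_K$ contained in $\Omega_K$, with $c'>0$ independent of $K$. Moreover $m_K^k\le\ee^{\sigma K}M_k(\sigma)$. Cauchy's estimates and summation over $K$ give \eqref{DC}. In the Diophantine case $m(\nu)\le C|\nu|^{\max\{1,\tau/n\}}$, and hence $M_k(\sigma)\le C^kk!^{\max\{1,\tau/n\}}$.

Finally let $d=1$ and $U=\{\Re(1/\e)>1/r\}$, with $r\le1$ small. On $U$ one has $|1+\ii\e s|\ge|\e|$. Distinguishing $|\e s|\ge1/2$ from $|\e s|<1/2$, we find $|s(1+\ii\e s)|\ge\frac12\min\{1,|\om|\}$ for $s=\om\nu\ne0$. So $(\e,\infty)$ is admissible on $U$, and \eqref{sum} holds with $\Omega_K\cup U$ in place of $\Omega_K$. On $U$, the remainder after $k$ terms of the Taylor series of $\Delta_K$ at $0$ is then at most $C\ee^{-(\rho-\rho')K}(Cm_K|\e|)^k$. Since $m_K\le CK$, summation gives
\[
\Big\|y-\sum_{j<k}\e^jy_j\Big\|_{\rho'}\le C^{k+1}k!\,|\e|^k,\qquad\e\in U .
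\]
By the Nevanlinna--Sokal theorem \cite{S}, a holomorphic function on $U$ satisfying these bounds is the Borel sum of its series. The same argument applies on $-U$. \qed

\section{Proof of Theorem \ref{T3}}

We add one tiny Fourier mode to $h$ and test the equation at a complex value of $\e$ where that mode is resonant. Perturbations of this kind, which go back to Poincar\'e, are used in \cite{CCL2} to argue that analyticity domains are optimal. Here we need a quantitative version.

Fix $h\in\mathcal H$ and $\rho_1>\rho$. Take a sequence of vectors $\nu$ along which $s=\om\cdot\nu$ satisfies either $s\to0$ (\emph{slow case}) or $|s|\to\infty$ (\emph{fast case}). All limits below refer to this sequence. Set
\[
\xi:=\ee^{-\rho_1|\nu|},\qquad \tilde h:=h+2\xi\cos(\nu\cdot\psi),
\]
so that $\tilde h\to h$ in $\mathcal H$. Let $\e_\nu$ be a root of $\ii s+b\e^n=0$ in the slow case, and $\e_\nu=\ii/s$ in the fast case. Let $U_\nu$ be the closed disc with centre $\e_\nu$ and radius $c_1|\e_\nu|$, where $c_1\in(0,1/n)$ is fixed. On $U_\nu$ one has $\e=O(1/m(\nu))$ and $\eta=O(s)$.

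\begin{lemma}\label{res}
Assume either {\rm(a)} $m(\nu)\ge c|\nu|$, or {\rm(b)} $|\Re\e|\ge c|\e|$ on $U_\nu$. Let $0<\rho'\le\rho$. There is no sequence of pairs of holomorphic maps $Y:U_\nu\to\A_{\rho'}$, $\tilde Y:U_\nu\to\A_0$ such that, uniformly on $U_\nu$, $\|Y-y_0\|_{\rho'}\to0$, $\|\tilde Y-y_0\|_0\to0$, and $\Delta:=\tilde Y-Y$ satisfies
\begin{equation}\label{diff}
(\e D^2+D)\Delta+\eta\big(G(\tilde Y,\e)-G(Y,\e)\big)=D(\tilde h-h)+\e D^2E_1+\eta E_2
\end{equation}
with $\|E_1\|_0+\|E_2\|_0=o(\xi)$.
\end{lemma}

\begin{proof}
Suppose that such maps exist. By Lemma \ref{symbol} and \eqref{inj}, for each $\delta$ one eventually has $\|\Delta\|_0\le C_\delta\xi$ on $U_\nu\cap S(\delta,r)$. The remaining part of $\partial U_\nu$ has relative length tending to $0$ with $\delta$, and $\|\Delta\|_0\le1$ there. Since $\log\|\Delta\|_0$ is subharmonic, on the concentric disc $U_\nu'$ of half the radius we get
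\begin{equation}\label{small}
\|\Delta\|_0=O(\xi^{1-\theta})\qquad\text{for every }\theta>0 .
\end{equation}

Next we construct an approximate solution of the adjoint linearised equation. Put $\hat A=\partial_yG(Y,\e)$, which tends to $A$ in $\A_{\rho'}$. In case (a) let $K=c_2|\nu|$, with $c_2$ so small that $\|\e D\Pi_K\|\le1/2$. In case (b) let $K=\infty$. In both cases $(1\mp\e D)^{-1}\Pi_K$ is uniformly bounded. Take the upper sign in the slow case and the lower sign in the fast case. By contraction, the equation
\[
\chi=(1\mp\e D)^{-1}\Pi_K(\eta\hat A+\e\chi^2)
\]
has a solution, holomorphic in $\e$, with $\|\chi\|_{\rho'}=O(\eta)$ and $\av\chi=\eta(b+o(1))$. Set $\Theta=\chi$ in the slow case and $\Theta=1/\e-\chi$ in the fast case. In both cases
\[
\e D\Theta+\e\Theta^2-\Theta+\eta\hat A=(1-\Pi_K)(\eta\hat A+\e\chi^2)=:E_3,
\qquad \|E_3\|_0=O(\eta\,\ee^{-c|\nu|}).
\]

The equation $\av\Theta=-\ii s$ reads $\ii s+b\e^n=o(s)$ in the slow case and $1+\ii s\e=o(1)$ in the fast case. By Rouch\'e's theorem it has a root in $U'_\nu$. Fix $\e$ at this root and define
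\[
\varphi:=\exp\big(-\ii\nu\cdot\psi+D^{-1}(\Theta+\ii s)\big).
\]
By Hypothesis \ref{H1}, $\varphi=\ee^{-\ii\nu\cdot\psi}(1+O(\eta))$ in $\A_0$. Furthermore $D\varphi=\Theta\varphi$ and $(\e D^2-D+\eta\hat A)\varphi=E_3\varphi$. In particular $\|\e D^2\varphi\|_0=O(s)$. Multiply \eqref{diff} by $\varphi$, average, and integrate by parts:
\[
\av{E_3\varphi\Delta}+O(\eta\|\Delta\|_0^2)=\ii s\xi\,(1+o(1)).
\]
Dividing by $s\xi$ and using \eqref{small}, we get $1=O(\ee^{-c|\nu|}\xi^{-\theta}+\xi^{1-2\theta})$. This is false for small $\theta$.
\end{proof}

\noindent\emph{Proof of part 1.} By \eqref{rec} and Hypothesis \ref{H1}, each $y_k\in\A_0$ depends continuously on $h\in\mathcal H$. So the sets
\[
\mathcal Z_N:=\{h\in\mathcal H:\ \|y_j\|_0\le(NQ_j)^j\text{ for all }j\ge1\}
\]
are closed. By Baire's theorem it suffices to show that they have empty interior. Otherwise some $\mathcal Z_N$ has an interior point $h$ which is a trigonometric polynomial. We may then enlarge $N$ at will.

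Choose a sequence $k\to\infty$ with $Q_k=o(M_k(\sigma)^{1/k})$, and let $\nu=\nu(k)$ attain the supremum defining $M_k(\sigma)$. Comparing $\nu$ with $(k,0,\dots,0)$ shows that $m(\nu)\to\infty$. Comparing it with $(|\nu|,0,\dots,0)$ shows that $m(\nu)\ge|\om_1||\nu|$. Thus (a) holds, and along a subsequence we are in the slow or in the fast case. Take $\rho<\rho_1<\sigma$. Eventually $\tilde h\in\mathcal Z_N$.

Let $Y$ and $\tilde Y$ be the partial sums of order $k$ of the series for $h$ and $\tilde h$. On the disc $|\e|\le1/(2NQ_k)$ they are uniformly bounded in $\A_0$, and so are $G(Y,\e)$ and $G(\tilde Y,\e)$ if $N$ is large. On $U_\nu$,
\[
q:=2NQ_k|\e|=O\big(Q_k/m(\nu)\big)=o(1)\,\ee^{-\sigma|\nu|/k}.
\]
Hence $\|\tilde Y-y_0\|_0\to0$. Also $\|Y-y_0\|_\rho\to0$, because the bound on $\deg y_j$ gives $\|y_j\|_\rho\le C^j\|y_j\|_0$ for $j\geq1$. Subtracting the identities \eqref{resid} for $Y$ and $\tilde Y$ gives \eqref{diff}. By Cauchy's estimates,
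\[
\|E_1\|_0+\|E_2\|_0=O(q^{k+1-n})=O\big(\ee^{-\sigma|\nu|(k+1-n)/k}\big)=o(\xi).
\]
This contradicts Lemma \ref{res}.

Finally, $\max\{1,\tau(\om)/n\}=\limsup\log m(\nu)/\log|\nu|$, and $M_k(\sigma)^{1/k}\ge\ee^{-\sigma}m(\nu)$ when $k=|\nu|$. So we may take $Q_k=k^\theta$ for every rational $\theta$ with $0<\theta<\max\{1,\tau(\om)/n\}$. This gives the lower bound on $\gs$, and Theorem \ref{T2} gives the upper bound. \qed

\medskip
\noindent\emph{Proof of part 2.} Fix $r_g>0$ smaller than the radius of convergence of $g$ at $c_0$. For integers $N\ge1/\rho$ let $V_N=\{0<|\e|<1/N,\ |\arg\e-\pi/2n|<1/N\}$. Let $\mathcal Z'_N$ be the set of $h\in\mathcal H$ for which \eqref{eqy} has a holomorphic solution on $V_N$ with
\[
\|y-y_0\|_{1/N}\le N|\e|,\qquad\|\e y\|_0\le r_g .
\]
This set is closed, by Montel's theorem for the Fourier coefficients and the compactness of the embedding $\A_{1/N}\subset\A_0$.

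Suppose that it has an interior point $h$. Since $d\ge2$, we can choose $\nu$ with $s\to0$ and $sb<0$, and then $\e_\nu$ with argument $\pi/2n$. For small $c_1$ we eventually have $U_\nu\subset V_N$, and (b) holds because $n\ge3$. The solutions for $h$ and $\tilde h$ satisfy \eqref{diff} with $E_1=E_2=0$, contradicting Lemma \ref{res}. So $\bigcup_N\mathcal Z'_N$ is meagre.

A Borel sum is holomorphic and equal to $y_0+O(\e)$ in a disc $\Re(1/\e)>1/r$. Such a disc contains $V_N$ for large $N$, which gives the last assertion. \qed

\section{Proof of Theorem \ref{T4}}

We argue by contradiction and follow the solution to complex times, where it meets a singularity. If $\gs<1$, the series is too accurate for a Stokes phenomenon to occur there, whereas the equation valid near the singularity forces one. The use of such an inner equation is familiar from exponential asymptotics \cite{KS}.

After translating $x$, subtracting a constant from $f$ and $g$, and rescaling $x$ by a complex factor, we may assume $c_0=\av f=0$ and $g(x)=\sum_{j=1}^pa_jx^j$ with $a_p=1$. Put $u_k=y_{k-1}$, $u_0=0$ and $u=\sum\e^ku_k$. With $s=\om\cdot\nu$, the Fourier coefficients satisfy
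\begin{equation}\label{recu}
\ii s\,u_{k,\nu}-s^2u_{k-1,\nu}+[g(u)]_{k-1,\nu}=\delta_{k,1}f_\nu ,
\end{equation}
and $u_{k,\nu}=0$ unless $|s|\le Ck$. Suppose that for some $\theta\in(0,1)$
\begin{equation}\label{sub}
\|u_k\|_0\le C^kk^{\theta k},\qquad k\ge1 .
\end{equation}

Let $s_0>0$ be the maximum of $\om\cdot\nu$ over the modes of $f$. It is attained at a single vector $\mu$. Set $\alpha=p/(p-1)$ and $\beta=\alpha/s_0$. For $\e>0$, put $X=\e^{1/(p-1)}x$ and replace $t$ with $t+\ii\beta\log\e$. Then \eqref{ode} becomes
\begin{equation}\label{outer}
\e X''+X'+P(X)=0,\qquad
P(X):=\sum_{j=1}^pa_j\e^{\frac{p-j}{p-1}}X^j-\sum_\nu f_\nu\,\e^{\beta(s_0-\om\cdot\nu)}\ee^{\ii\om\cdot\nu t}.
\end{equation}
The series becomes $X=\sum_\gamma\e^\gamma X_\gamma$, where
\begin{equation}\label{Xg}
X_\gamma(t):=\sum_{\gamma(k,\nu)=\gamma}u_{k,\nu}\ee^{\ii\om\cdot\nu t},\qquad
\gamma(k,\nu):=k+\frac1{p-1}-\beta\,\om\cdot\nu .
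\end{equation}
Let $\gS\subset[0,\infty)$ be the additive semigroup generated by $0$, $1/(p-1)$ and the numbers $\beta(s_0-\om\cdot\nu)$ with $f_\nu\ne0$. It is finitely generated, so the number of its elements below $N$ grows at most polynomially in $N$.

\begin{lemma}\label{apriori}
If $u_{k,\nu}\ne0$, then $\gamma(k,\nu)\in\gS$ and $|u_{k,\nu}|\le C^kk^{\gamma(k,\nu)}$.
\end{lemma}

\begin{proof}
In \eqref{recu}, with $\gamma=\gamma(k,\nu)$, the coefficient $u_{k-1,\nu}$ has exponent $\gamma-1$. In each product of $j$ coefficients occurring in $[g(u)]_{k-1,\nu}$, the exponents add up to $\gamma-(p-j)/(p-1)$. Also $\gamma(1,\nu)=\beta(s_0-s)$ and $\gamma(k,0)\in\gS$. The first assertion follows by induction.

Fix $N$ and put $U_k=\sum_\nu|u_{k,\nu}|N^{-\gamma(k,\nu)}$ for $k\le N$. For the modes with $s\le1$ one has $N^{-\gamma}\le k^{-\gamma}\le k^{\beta-k}$, so by \eqref{sub} they contribute at most $C^k$. For the others $1<s\le CN$, and we use \eqref{recu}. This gives
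\[
U_k\le C^k+CU_{k-1}+\sum_{j=1}^p|a_j|\sum_{k_1+\dots+k_j=k-1}U_{k_1}\cdots U_{k_j},
\]
with $C$ independent of $N$. So $U_k$ is at most the $k$-th Taylor coefficient of the analytic solution of $V=Cz/(1-Cz)+z(CV+\sum|a_j|V^j)$, $V(0)=0$. These coefficients grow at most exponentially. Now take $N=k$.
\end{proof}

Write $\gamma!=\Gamma(\gamma+1)$. For a formal series $F=\sum_{\gamma\in\gS}\e^\gamma F_\gamma$ and a formal solution $X$ of \eqref{outer}, define
\[
|F|_R:=\sum_{\gamma}|F_\gamma|\frac{R^\gamma}{\gamma!},\qquad
\RR(t):=\sup\{R\ge0:\ |X(t)|_R+|\e X'(t)|_R<\infty\}.
\]
Thus $\RR(t)$ is the radius of convergence of the Borel transform.

\begin{lemma}\label{radius}
For $\Im t$ large, \eqref{Xg} defines a formal solution of \eqref{outer} with holomorphic coefficients, and $\RR(t)\ge\ee^{c\Im t}$.
\end{lemma}

\begin{proof}
Let $L=\Im t$ and fix $\ell\in(1,1/\theta)$. For given $\gamma$ and $k$, at most one $\nu$ occurs in \eqref{Xg}. By \eqref{sub}, the terms with $k\le\ell\gamma$ contribute at most $C_L^\gamma\gamma^{\ell\theta\gamma}$. For $k>\ell\gamma$ one has $\beta s\ge(1-1/\ell)k$. By Lemma \ref{apriori} and the inequality $k^\gamma\le\gamma!\,\ee^k$, these terms contribute at most
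\[
\gamma!\sum_{k>\gamma}\big(C\ee^{-(1-1/\ell)L/\beta}\big)^k\le2\,\gamma!\,\ee^{-2cL\gamma}
\]
for $L$ large. So the sums converge absolutely, and \eqref{recu} may be rearranged into \eqref{outer}. Cauchy's estimates give the same kind of bound for $X'_\gamma$. Since $\ell\theta<1$, both norms are finite for $R=\ee^{cL}$.
\end{proof}

\begin{lemma}\label{prop}
Let $X$ be a formal solution of \eqref{outer} with coefficients holomorphic near $t_0$. Suppose that $X_0$ continues analytically along a path from $t_0$ to $t_1$ of length $l<\RR(t_0)$. Then so do all the $X_\gamma$, and $\RR(t_1)\ge\RR(t_0)-l$. Moreover, if $\RR(t_0)=\infty$, then $|X|_R+|\e X'|_R$ is bounded near $t_0$ for every $R$.
\end{lemma}

Lemma \ref{prop} is proved in Appendix \ref{appA}. Any given point of the Riemann surface of $X_0$ is joined to $\ii L$ by a path of length $L+O(1)$, while $\RR(\ii L)\ge\ee^{cL}$. Letting $L\to\infty$, we conclude that
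\begin{equation}\label{infty}
\RR=\infty\quad\text{on the whole Riemann surface of }X_0 .
\end{equation}

\begin{lemma}\label{pole}
There is a function $T$, holomorphic near $0$ and with $T'(w)\ne0$ for $w\ne0$, such that a continuation of $X_0$ satisfies $X_0(T(w))=1/w$.
\end{lemma}

\begin{proof}
By induction in \eqref{recu}, the modes with $\gamma=0$ are positive multiples of $\mu$. So $X_0=\phi(\ee^{\ii s_0t})$, where $\phi$ is holomorphic near $0$, $\phi(0)=0$ and
\[
\ii s_0z\phi'(z)+\phi(z)^p=f_\mu z .
\]
Suppose that $\phi$ is entire, with maximum modulus $M(r)$. Since $\phi'(0)\neq0$, one has $M(r)\ge cr$. With $r_j=r(2-2^{-j})$, Cauchy's estimate gives $M(r_j)^p\le C2^jM(r_{j+1})$, where we may take $C\geq1$. For large $r$ this implies $M(r_j)\ge2^{j+1}C$ by induction, which contradicts $M(r_j)\le M(2r)$.

Hence $X_0$ is holomorphic in a half-plane $\Im t>\Im t_*$ and singular at $t_*$. It solves $X_0'+X_0^p=f_\mu\ee^{\ii s_0t}$, so the local existence theorem forces $X_0\to\infty$ as $t\to t_*$. In terms of $w=1/X_0$ the equation reads
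\[
\frac{dt}{dw}=\frac{w^{p-2}}{1-f_\mu\ee^{\ii s_0t}w^p},
\]
and it is regular at $(w,t)=(0,t_*)$. Let $T$ be its solution through $(1/X_0(t_1),t_1)$, with $t_1$ close to $t_*$.
\end{proof}

Put $w=((p-1)z)^{1/(p-1)}$, with $z$ on the Riemann surface of the logarithm. For small $r$, the map $t=T(w)$ sends
\[
\mathcal K:=\{r/2\le|z|\le2r,\ |\arg z|\le2\pi\}
\]
into the Riemann surface of $X_0$. In the variable $\log z$ the set $\mathcal K$ is a rectangle.

\begin{lemma}\label{true}
For small $\e>0$, equation \eqref{outer} has a holomorphic solution $X^\e$ on $\mathcal K$, and $X^\e\to X_0$, $(X^\e)'\to X_0'$ uniformly as $\e\to0$.
\end{lemma}

\begin{proof}
With $Z=-\e X'$ and $W=X+\e X'$, equation \eqref{outer} is equivalent to
\begin{equation}\label{ZW}
W'=-P(X),\qquad Z'=-Z/\e+P(X),\qquad X=Z+W .
\end{equation}
Fix $R$ and let $N=R/(\ee\e)$. By \eqref{infty} and Lemma \ref{prop}, $|Z|_R+|W|_R$ is bounded on $\mathcal K$. Since $\gamma!\le N^\gamma$ for $\gamma\le N$,
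\[
\sum_{\gamma\le N}(|Z_\gamma|+|W_\gamma|)(\ee\e)^\gamma\le C_R .
\]
Let $\bar Z,\bar W,\bar X$ be the sums over $\gamma\le N-1$. When they are inserted in \eqref{ZW}, the only terms left are those of $P(\bar X)$ with exponent greater than $N-1$, and the terms $\e^{\gamma-1}Z_\gamma$ with $N-1<\gamma\le N$. The error is therefore $O(\e^{-1}\ee^{-N})$.

Moreover $\bar X\to X_0$ and $-\bar Z/\e\to X_0'$ uniformly. Indeed, each fixed higher-order term tends to $0$. The tails are uniformly small, because $\e^\gamma\gamma!/R^\gamma\le\ee^{-\gamma}$ and $\e^{\gamma-1}\gamma!/R^\gamma\le\gamma\ee^{1-\gamma}/R$ for $1\le\gamma\le N$.

Take the exact solution of \eqref{ZW} that agrees with $(\bar W,\bar Z)$ at the centre of $\mathcal K$, and continue it along the segments issuing from the centre. Let $l$ bound their lengths in the variable $t$. For $|X-X_0|\le1$ and small $\e$, the system has Lipschitz constant at most $2/\e$. By Gronwall's lemma the solution stays within $O(\ee^{2l/\e-N})$ of $(\bar W,\bar Z)$. With $R=\ee(2l+1)$ this is $O(\ee^{-1/\e})$, and the lemma follows.
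\end{proof}

\begin{lemma}\label{inner}
If $r$ is small enough, no family of solutions has the properties stated in Lemma \ref{true}.
\end{lemma}

Lemma \ref{inner} is proved in Appendix \ref{appB}. Hence \eqref{sub} is false for every $\theta<1$, and Theorem \ref{T4} follows. \qed

\section{Comments}

The two entries of $\max\{1,\tau(\om)/n\}$ come from the two families of small zeros of $\lambda(s)$, seen as a function of $\e$. The inertial term produces zeros near $\ii/s$ for large $s$. The small divisors produce zeros near the roots of $b\e^n=-\ii s$. Both families are approached by the sectors $S(\delta,r)$ as $\delta\to0$. For $n\ge3$ and $d\geq2$ the second family accumulates along rays inside the half-plane $\Re\e>0$. This is why Borel summability fails even when $\gs=1$.

We end with three limitations of our results.
\begin{enumerate}
\item At $\rho'=0$, Theorem \ref{T2} gives \eqref{DC} for every $\sigma<\rho$, while Theorem \ref{T3} excludes classes smaller than the one defined by $M_k(\sigma)$ with $\sigma>\rho$. We do not treat $\sigma=\rho$. The distinction does not affect the Gevrey order.
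\item When $\tau(\om)>n$, the lower bound $\gs\ge\tau(\om)/n$ is proved for generic forcing only. Theorem \ref{T4} has no exceptional set, but its proof uses that $f$ and $g$ are polynomial.
\item We have not investigated whether a summation method with several levels recovers $y$ from its series when $n\ge3$ and $d\ge2$.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{prop}}\label{appA}

For $\gamma>0$, $X_\gamma$ solves a linear equation $X_\gamma'+pX_0^{p-1}X_\gamma=F_\gamma$, where $F_\gamma$ involves only coefficients of lower order. So every $X_\gamma$ continues wherever $X_0$ does. Note also that $\gamma!\,\gamma'!\le(\gamma+\gamma')!$, so $|\cdot|_R$ is an algebra norm.

\medskip
\noindent\emph{Step 1: $\RR$ stays positive.} This is the standard Gevrey estimate by Nagumo norms; see \cite{CRSS}. Suppose $\RR(t_0)>0$. For $r,R\le1$, consider the Banach algebra of series with coefficients holomorphic in $|t-t_0|<r$ and finite norm
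\[
[F]:=\sum_\gamma\frac{R^\gamma}{\gamma!}\sup_t\,(r-|t-t_0|)^\gamma|F_\gamma(t)| .
\]
Cauchy's estimate on the disc of radius $(r-|t-t_0|)/(\gamma+1)$ gives $[\e F']\le\ee R[F]$. Clearly $[\int_{t_0}^tF]\le r[F]$. Consider the map
\[
F\mapsto W(t_0)-\e F'-\int_{t_0}^tP(F).
\]
Choose $r$ small, depending only on bounds for $|t_0|$ and $|X_0(t_0)|$. Then choose $R$ small, in particular so that $|W(t_0)|_R\le|X_0(t_0)|+1$. The map is then a contraction of the ball $[F]\le|X_0(t_0)|+2$. Its fixed point is $X$, by uniqueness at each order. Hence $|X|_{rR/2}+|\e X'|_{rR/2}$ is bounded for $|t-t_0|\le r/2$.

The same $r$ works along the whole path, so finitely many such steps cover it. Consequently there is $r_0>0$ such that $|Z|_{r_0}+|W|_{r_0}$ is bounded on the discs of radius $r_0$ centred on the path.

\medskip
\noindent\emph{Step 2: improving the radius.} Let $t_0$ now be any point of the path, and let $l\le r_0/4$ and $r_0<R_1<\RR(t_0)$. We claim that $|Z|_{R_1-l}+|W|_{R_1-l}$ is bounded on the disc $|t-t_0|\le l$. The lemma follows from this claim by subdividing the path.

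Suppose that $|Z|_\varrho+|W|_\varrho$ is bounded on that disc for some $\varrho\ge r_0$, and let $R=\min\{2\varrho,R_1\}$. We show that the same holds with $R-l$ in place of $\varrho$. Since $2\varrho-l\ge7\varrho/4$, finitely many iterations then prove the claim.

Let $P_\gamma$ be the coefficients of $P(X)$. By \eqref{ZW}, $W_\gamma'=-P_\gamma$ and $Z_\gamma'=-Z_{\gamma+1}+P_\gamma$. Differentiating the series $\sum_j(t'-t)^jZ_{\gamma+j}(t')/j!$ with respect to $t'$, which is legitimate because $l<r_0$, we obtain
\begin{equation}\label{transport}
Z_\gamma(t)=\sum_{j\ge0}\frac{(t_0-t)^j}{j!}Z_{\gamma+j}(t_0)+\int_{t_0}^t\sum_{j\ge0}\frac{(t'-t)^j}{j!}P_{\gamma+j}(t')\,dt' .
\end{equation}
Work along a radius of the disc, with $x=|t-t_0|$. For $H\ge1$ set
\[
\pi_\gamma(x):=\frac{\min\{(R-x)^\gamma,\ H(r_0-x)^\gamma\}}{\gamma!},\qquad
\mathcal N_x(F):=\sum_\gamma\pi_\gamma(x)|F_\gamma(t)| .
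\]
By Step 1, $J(x):=\mathcal N_x(Z)+\mathcal N_x(W)$ is a bounded function for each $H$. We need two properties of the weights. The first is
\begin{equation}\label{w1}
\sum_{0\le j\le\gamma}\frac{(x-x')^j}{j!}\,\pi_{\gamma-j}(x)\le\pi_\gamma(x'),\qquad 0\le x'\le x .
\end{equation}
For each of the two entries in the minimum, this is Taylor's formula for $v\mapsto v^\gamma$, whose derivative of order $\lfloor\gamma\rfloor+1$ is non-negative.

For the second, let $0\le\gamma\le\gamma'$. Log-convexity of $\Gamma$, together with $\int_0^1(v-v^2)^\gamma dv\le4^{-\gamma}$, gives
\[
\frac{(\gamma+\gamma')!}{\gamma!\,\gamma'!}\ge\frac{(2\gamma)!}{\gamma!^2}\ge\frac{4^\gamma}{2\gamma+1}\ge2^{\gamma-1}.
\]
Hence $\pi_{\gamma+\gamma'}\le2\pi_{\gamma'}(R/2)^\gamma/\gamma!$, and so
\[
\mathcal N_x(F\tilde F)\le2|F|_{R/2}\,\mathcal N_x(\tilde F)+2\,\mathcal N_x(F)\,|\tilde F|_{R/2}.
\]
Since $R/2\le\varrho$, the norm $|X|_{R/2}$ is bounded. Therefore $\mathcal N_x(P(X))\le C(1+J(x))$, with $C$ independent of $H$. From \eqref{transport}, \eqref{w1} and $W'=-P(X)$ we get
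\[
J(x)\le|Z(t_0)|_R+|W(t_0)|_R+2C\int_0^x(1+J(x'))\,dx' .
\]
Gronwall's lemma bounds $J$ independently of $H$ and of the direction of the radius. Letting $H\to\infty$ completes the proof. \qed

\section{Proof of Lemma \ref{inner}}\label{appB}

Suppose that such a family exists. We continue $X^\e$ towards the singularity, using as independent variable $z=X^{1-p}/(p-1)$. Set $q:=dz/dt=-X'/X^p$. Equation \eqref{outer} becomes
\begin{equation}\label{qz}
\frac{dt}{dz}=\frac1q,\qquad
\e q\frac{dq}{dz}=1-q+\frac{\alpha\e q^2}{z}+E(z,t,\e),\qquad E:=\frac{P(X)}{X^p}-1 .
\end{equation}
One has $|E|\le C|z|^{1/(p-1)}$ for $|z|\le1$, $|t-T(0)|\le1$ and $0\le\e\le1$. Choose $r<1/10$ so that $|E|\le1/40$ for $|z|\le2r$, and $|T-T(0)|\le1/4$ on $\mathcal K$.

The function $\log z$ computed from $X^\e$ converges uniformly to the coordinate $\log z$ of $\mathcal K$, so it is invertible on a smaller rectangle. Thus, for small $\e$, $X^\e$ gives a holomorphic solution of \eqref{qz} on the collar
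\[
2r/3<|z|<3r/2,\qquad|\arg z|<3\pi/2,
\]
with $|q-1|<1/4$ and $|t-T(0)|<1/2$.

For $\vartheta\in\{\pm\pi/4,\pm3\pi/4\}$ consider the convex cap
\[
H_\vartheta:=\{|z|<r:\ \Re(\ee^{-\ii\vartheta}z)>125\,\e\},\qquad|\arg z-\vartheta|<\pi/2 .
\]
It is filled by parallel chords, which we orient by a unit vector $v$ with $\Re v=1/\sqrt2$. Continue the solution along each chord from its initial point, with arclength $x$.

As long as $|q-1|\le1/4$, the variable $t$ moves by at most $8r/3<1/2$. Also $|\alpha\e q^2/z+E|\le1/20$, since $\alpha\le2$, and $\Re(v/q)\ge1/\sqrt2-1/3>1/3$. So, at a point where $|q-1|=1/4$,
\[
\frac\e2\,\frac{d}{dx}|q-1|^2\le-\frac1{48}+\frac1{60}<0 .
\]
The solution therefore extends holomorphically to $H_\vartheta$, with $|q-1|\le1/4$. By the identity theorem it agrees with the original solution on the intersection of $H_\vartheta$ with the collar, which is connected. Two caps whose angles $\vartheta$ differ by $\pi/2$ intersect in a convex set meeting the collar, so the two extensions agree there.

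Now put $z=\e\zeta$ and let $\e\to0$. By Montel's theorem, along a subsequence we obtain four holomorphic functions $Q_\vartheta$ on the half-planes $\Re(\ee^{-\ii\vartheta}\zeta)>125$. They satisfy $|Q-1|\le1/4$ and the inner equation
\begin{equation}\label{Q}
Q\,Q'=1-Q+\alpha Q^2/\zeta .
\end{equation}
They agree on three of the four overlaps. On the fourth, which contains the far part of the negative real axis, the difference $F=Q_{3\pi/4}-Q_{-3\pi/4}$ satisfies
\[
F'=\Big(-\frac1{Q_{3\pi/4}\,Q_{-3\pi/4}}+\frac\alpha\zeta\Big)F .
\]
On the negative axis the real part of the coefficient is at most $-c<0$. Since $F$ is bounded as $\zeta\to-\infty$, it vanishes identically.

The four functions thus define a single bounded holomorphic function $Q$ near $\zeta=\infty$. So $Q=\sum_{k\ge0}q_k\zeta^{-k}$ is a convergent series. By \eqref{Q},
\[
q_0=1,\qquad q_{k+1}=\Big(\alpha+\frac k2\Big)\sum_{j=0}^kq_jq_{k-j}.
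\]
All the $q_k$ are positive, and $q_{k+1}\ge kq_k$. The series therefore diverges, which is a contradiction. \qed

\end{document}
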